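\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\P{\mathbf P}\def\E{\mathbf E}
\def\cM{\mathcal M}\def\cE{\mathcal E}\def\ep{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{The $\lambda$-invariant measures of subcritical population processes without the branching property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the $\lambda$-invariant measures, and hence the quasi-stationary distributions, of subcritical multitype populations in which the branching property is weakened to an inequality: two groups do at least as well together as apart. This class contains the multitype bisexual Galton--Watson processes. For $\lambda$ above the mean growth rate, only finite means are needed. Under a weak tail condition the classification extends to every $\lambda$ above the decay rate of the survival probability. The answer is a formula of Kesten--Spitzer type. The minimal Martin entrance boundary is a circle in which at most countably many points are blown up, and it does not depend on $\lambda$. In continuous time, each eigenvalue in this range carries exactly one invariant measure up to a factor.

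The independence of $\lambda$ comes from a criterion that applies to any Markov chain and involves only the fluctuations of its lifetime.
\end{abstract}

\section{Results}

Let $Z=(Z_n)_{n\ge0}$ be a Markov chain on $\N^d$, $\N=\{0,1,\dots\}$, for which $0$ is absorbing. We think of a population with $d$ types. Write $Z^x$ for the chain started from $x$ and $T^x$ for its extinction time. Let $\bar P$ be the transition matrix and $P$ its restriction to $S=\N^d\setminus\{0\}$. For $\lambda>0$, a measure $\nu$ on $S$ with finite point masses is \emph{$\lambda$-invariant} if
\[
\nu P=\lambda\nu .
\]
The \emph{minimal $\lambda$-Martin entrance boundary} is the set of extremal rays of the cone of these measures, with the topology of pointwise convergence of normalized representatives.

Maillard \cite{Ma} found all $\lambda$-invariant measures of a subcritical Bienaym\'e--Galton--Watson (BGW) process with one type. He noticed that the boundary is a circle for every $\lambda$ above the offspring mean, and pointed out that no general theory seemed to explain this. His proof rests on the branching property. We show that one half of that property suffices, in any dimension, and we give such a theory.

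Vectors are ordered coordinatewise, $\preceq$ is the associated stochastic order, and $|x|=\sum_i|x_i|$. We assume:
\begin{itemize}
\item[(A1)] \emph{Superadditivity.} For all $x,y$, we have $Z_1^x+\tilde Z_1^y\preceq Z_1^{x+y}$, where $\tilde Z$ is an independent copy of $Z$.
\item[(A2)] \emph{Finite means.} $\sup_{x\in S}\E|Z_1^x|/|x|<\infty$.
\end{itemize}
By Fekete's lemma, the limit
\[
\cM(z)=\lim_{r\to\infty}r^{-1}\E Z_1^{\fl{rz}}=\sup_{r>0}r^{-1}\E Z_1^{\fl{rz}},\qquad z\in\R_+^d,
\]
exists. The map $\cM$ is homogeneous and superadditive, hence concave and increasing. Our last assumption is:
\begin{itemize}
\item[(A3)] \emph{Primitivity.} For some $n_0$, all coordinates of $\cM^{n_0}(e_i)$ are positive for each basis vector $e_i$.
\end{itemize}
The concave Perron--Frobenius theorem \cite{Kr} (see also \cite{FVZ1}) then provides a number $m>0$ and a vector $v$ with positive coordinates such that $\cM(v)=mv$. \emph{We suppose throughout that $m<1$.} The decay rate
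\[
\rho=\sup_{x\in S}\limsup_{n\to\infty}\P(T^x>n)^{1/n}
\]
is at most $m$. It equals $m$ for BGW processes, but can be smaller in general. Consider the tail condition
\begin{itemize}
\item[(J)] There are $A,\delta>0$ such that $\P(|Z_1^x|>A|x|)\le A|x|^{-\delta}$ for all $x\in S$.
\end{itemize}
We put $\lambda_*=\rho$ if (J) holds and $\lambda_*=m$ otherwise.

An \emph{entrance law} is a sequence $\eta=(\eta_n)_{n\in\Z}$ of probability measures on $S\cup\{0\}$ such that $\eta_n\bar P=\eta_{n+1}$ and $\eta_n(0)\to0$ as $n\to-\infty$. It describes a copy $(X_n)_{n\in\Z}$ of the chain that has been alive since time $-\infty$. Let $\cE$ be the set of extremal entrance laws, and let $\theta$ be the shift, $(\theta\eta)_n=\eta_{n+1}$. Here is the main result.

\begin{theorem}\label{main}
\begin{enumerate}
\item There is a sequence $(a_n)$ with $a_{n+1}/a_n\to1/m$ such that every $\eta\in\cE$ has a \emph{phase} $\varphi(\eta)\in(0,\infty)$, defined by
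\[
X_{-n}/a_n\to\varphi(\eta)\,v\quad\text{in probability as }n\to\infty .
\]
We have $\varphi(\theta\eta)=m\varphi(\eta)$. The map $\varphi:\cE\to(0,\infty)$ is onto, and the set $D$ of values that it takes more than once is at most countable.
\item Let $\lambda=m^\alpha>\lambda_*$. A measure $\nu$ is $\lambda$-invariant if and only if
\begin{equation}\label{rep}
\nu(y)=\int_{\cE}\eta_0(y)\,\varphi(\eta)^{-\alpha}\,\Lambda(d\eta),\qquad y\in S,
\end{equation}
for a $\theta$-invariant measure $\Lambda$ on $\cE$ with $\Lambda(\varphi\in[m,1))<\infty$. This measure is unique. For continuous $f$ with compact support in $\R_+^d\setminus\{0\}$,
\begin{equation}\label{tail}
\lambda^{-n}\sum_y\nu(y)f(y/a_n)\to\int_{\cE}f(\varphi(\eta)v)\,\varphi(\eta)^{-\alpha}\,\Lambda(d\eta).
\end{equation}
\item The minimal $\lambda$-Martin entrance boundaries, $\lambda>\lambda_*$, are all homeomorphic. If $D=\emptyset$, they are circles.
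\end{enumerate}
\end{theorem}

For $s\notin D$ we write $\eta^s$ for the element of $\cE$ with phase $s$. If $D=\emptyset$, then \eqref{rep} reads
\begin{equation}\label{rep2}
\nu(y)=\int_0^\infty\eta^s_0(y)\,s^{-\alpha}\,\Lambda(ds),\qquad \Lambda(m\,\cdot)=\Lambda(\cdot),
\end{equation}
with $\Lambda$ locally finite on $(0,\infty)$. For BGW processes this is Maillard's formula, see Section~\ref{bgw}.

\begin{remark}
The set $D$ cannot be dispensed with. The chain $Z_{n+1}=\fl{Z_n/2}$ satisfies all our assumptions, and its extremal entrance laws are its backward orbits. With $a_n=2^n$, the set $D$ consists of the positive dyadic rationals, and the boundary is a Cantor set.
\end{remark}

\paragraph{Quasi-stationary distributions.}
A $\lambda$-invariant probability measure is a \emph{quasi-stationary distribution} (QSD) with eigenvalue $\lambda$.

\begin{theorem}\label{qsd}
\begin{enumerate}
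\item A non-zero $\lambda$-invariant measure is finite exactly when $\lambda<1$. Thus the QSD with eigenvalue $\lambda\in(\lambda_*,1)$ are the measures \eqref{rep} of mass one, and a continuum of them are extremal. If $\lambda_*>0$, there is also a QSD with eigenvalue $\lambda_*$.
\item Let $P$ be irreducible. There is no non-zero $\lambda$-invariant measure with $\lambda<\rho$. If $\sup_x\E(|Z_1^x|/|x|)^\beta<\infty$ for some $\beta$ with $m^\beta<\rho$, then the $\rho$-invariant measure is unique up to a factor.
\end{enumerate}
\end{theorem}

\paragraph{Bisexual processes.}
In the multitype bisexual Galton--Watson process \cite{Da,DHT,FVZ1}, $Z_n$ counts couples. A couple of type $i$ has a vector of children distributed as $V_i\in\N^q$, independently of the other couples. If $W$ is the sum of these vectors, the next generation is $\xi(W)$. The \emph{mating function} $\xi:\N^q\to\N^d$ is superadditive, and we suppose that $|\xi(w)|\le C|w|$ and $\E|V_i|<\infty$.

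Then (A1) and (A2) hold, and $\cM(z)=\lim_r r^{-1}\xi(\fl{r\sum_iz_i\E V_i})$. If the $V_i$ have a finite moment of some order $\beta>1$, then (J) holds by the von Bahr--Esseen inequality, and $\sup_x\E(|Z_1^x|/|x|)^\beta<\infty$. Multitype BGW processes correspond to $\xi(w)=w$.

\begin{theorem}\label{regular}
Under (A3), the set $D$ is empty in each of the following cases.
\begin{enumerate}
\item $Z$ is a multitype BGW process.
\item $Z$ is a bisexual process, the $V_i$ are square integrable, $\sum_iv_i\operatorname{Cov}(V_i)$ is invertible, and $\xi(\fl{uw})=umv+O(\sqrt u)$ as $u\to\infty$, where $w=\sum_iv_i\E V_i$.
\end{enumerate}
\end{theorem}

The condition on $\xi$ holds for the classical mating functions $\min(x,y)$, $\min(x,ky)$ and $x\min(1,y)$. For an irreducible process as in case~2 whose offspring laws have all moments, the list is therefore complete. There is nothing for $\lambda<\rho$, there is a single ray for $\lambda=\rho$, and there is a circle of extremal rays for every $\lambda>\rho$.

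\paragraph{Continuous time.}
Let $(Z_t)_{t\ge0}$ be a non-explosive chain on $\N^d$, absorbed at $0$, with killed semigroup $(P_t)$. Suppose that (A1) holds at every time $t$, and that (A2) holds uniformly in $t\le1$. This is so, for instance, if individuals die and change type independently and births occur at superadditive rates whose total mean grows at most linearly. Suppose also that the skeleton $(Z_n)_{n\in\N}$ satisfies (A3) with $m<1$, and define $\lambda_*$ from it.

\begin{corollary}\label{cont}
We have $D=\emptyset$. For $\lambda=m^\alpha>\lambda_*$, the measures satisfying $\nu P_t=\lambda^t\nu$ for all $t\ge0$ are the multiples of $\int_0^\infty\eta_0^s\,s^{-\alpha-1}\,ds$, restricted to $S$. In particular, there is exactly one QSD for each $\lambda\in(\lambda_*,1)$.
\end{corollary}

\paragraph{A criterion for arbitrary Markov chains.}
Let now $P$ be any sub-Markov matrix on a countably infinite set $S$, with cemetery $0$ and lifetime $T^x$. Define $\cE$ as above. Let $\cE_0$ be the set of $\eta\in\cE$ with $\eta_{-1}(0)<1/2\le\eta_0(0)$. If lifetimes are finite, it contains exactly one point of each $\theta$-orbit. For an entrance law $\eta$, set
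\[
\nu^\eta_\lambda(y)=\sum_{n\in\Z}\lambda^{-n}\eta_n(y),\qquad y\in S .
\]

\begin{theorem}\label{general}
Suppose that there are a function $\tau:S\to\N$ with finite level sets and an open interval $I\subset(0,\infty)$ containing $1$ such that
\begin{equation}\label{R}
\sup_{x\in S}\E\big[\lambda^{\tau(x)-T^x}\big]<\infty\qquad\text{for all }\lambda\in I.\tag{R}
\end{equation}
Then, for $\lambda\in I$, the $\lambda$-invariant measures are exactly the measures $\int_{\cE_0}\nu_\lambda^\eta\,\Lambda_0(d\eta)$ with $\Lambda_0$ finite, and $\Lambda_0$ is unique. For $\lambda,\lambda'\in I$, the correspondence $\nu^\eta_\lambda\mapsto\nu^\eta_{\lambda'}$ is a homeomorphism between the minimal entrance boundaries.
\end{theorem}

\paragraph{Overview of the article.}
All proofs are in Section~\ref{proofs}. The key step is Lemma~\ref{key}. It uses superadditivity to turn the one-step law of large numbers into one that is uniform in time. Section~\ref{disc} discusses stability of Martin boundaries, the branching case and earlier work.

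\paragraph{Notation.}
We put $M=1/m$ and
\[
\|x\|=\max_i|x_i|/v_i,\qquad [x]=\min_ix_i/v_i,\qquad g(x)=\|x\|-[x],\qquad Z^{(r)}=Z^{\fl{rv}} .
\]
The positive constants $c,C$ may change from line to line. ``Whp'' means with probability tending to one.

\section{Proofs}\label{proofs}

We first prove four lemmas on superadditive chains and one on general chains. By induction, (A1) holds at every time $n$, and $x\le y$ implies $Z_n^x\preceq Z_n^y$. In particular,
\[
Z_n^{([x])}\preceq Z_n^x\preceq Z_n^{(\|x\|)}.
\]
Since $\E Z_1^x\le\cM(x)$, Jensen's inequality gives
\begin{equation}\label{mean}
\E Z_n^x\le m^n\|x\|\,v,\qquad\text{so that}\qquad\P(T^x>n)\le C\|x\|m^n .
\end{equation}

\begin{lemma}\label{lln}
\begin{enumerate}
\item For each $k$, $Z_k^{(r)}/r\to m^kv$ in probability as $r\to\infty$.
\item There is $c_0\in(0,1]$ such that for each $\ep>0$, with probability at least $1-Ce^{-c\|x\|}$,
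\[
[Z^x_{n_0}]\ge m^{n_0}\big([x]+c_0g(x)-\ep\|x\|\big).
\]
\item For each $\ep>0$ there is $k$ such that $g(Z_k^x)\le\ep[Z_k^x]$ whp as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\R_+^d$ and $\ep>0$. Choose $r_0$ with $\E Z_1^{\fl{r_0z}}\ge(1-\ep/2)r_0\cM(z)$. By (A1), $Z_1^{\fl{rz}}$ dominates a sum of $\fl{r/r_0}$ independent copies of $Z_1^{\fl{r_0z}}$. Lower deviations of sums of non-negative i.i.d.\ variables are exponentially unlikely. This proves
\begin{equation}\label{lower}
\P\big(Z_k^{\fl{rz}}\ge(1-\ep)r\cM^k(z)\big)\ge1-Ce^{-cr}
\end{equation}
for $k=1$, and the Markov property extends it to each fixed $k$. Part~1 follows from \eqref{lower} and \eqref{mean}.

Choose $c_0$ with $\cM^{n_0}(v_ie_i)\ge c_0m^{n_0}v$ for all $i$. If $i$ is such that $x_i=\|x\|v_i$, then $x\ge\fl{[x]v}+\fl{g(x)v_ie_i}$. Discard the first term if $[x]<\ep\|x\|/4$, and the second if $g(x)<\ep\|x\|/4$. Applying (A1) and \eqref{lower} to what remains gives part~2.

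By part~1, $\|Z_{n_0}^x\|\le m^{n_0}(1+o(1))\|x\|$ whp. With part~2 this yields
\[
g(Z^x_{n_0})\le m^{n_0}\big((1-c_0)g(x)+o(\|x\|)\big).
\]
After $j$ iterations we have whp
\[
g(Z^x_{jn_0})\le m^{jn_0}\big((1-c_0)^j+o(1)\big)\|x\|,\qquad [Z^x_{jn_0}]\ge m^{jn_0}(c_0-o(1))\|x\| .
\]
Part~3 follows on taking $j$ large.
\end{proof}

\begin{lemma}\label{key}
Let $r_j\to\infty$ and $L_j\to\infty$, and let $t_j\in\N$ be arbitrary. Along a subsequence, there is $b\in[0,\infty]$ such that $[Z_{t_j}^{(sr_j)}]/L_j\to bs$ in probability for every $s>0$. If $b<\infty$, then $Z_{t_j}^{(sr_j)}/L_j\to bsv$ in probability.
\end{lemma}

\begin{proof}
By monotonicity it is enough to treat rational $s$. Pass to a subsequence along which, for every rational $s>0$, the variable $[Z_{t_j}^{(sr_j)}]/L_j$ converges in law in $[0,\infty]$ to some $Y_s$. For $u>0$ put $\psi_s(u)=-\log\E e^{-uY_s}$. Since $x\mapsto[x]$ is increasing and superadditive, (A1) gives
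\begin{equation}\label{copies}
\psi_s(u)\ge\fl{s/s_0}\,\psi_{s_0}(u),\qquad s\ge s_0 .
\end{equation}

Fix $k$ and $s'>m^ks$. We estimate $[Z^{(sr_j)}_{t_j+k}]$ in two ways, using Lemma~\ref{lln}(1).
\begin{itemize}
\item Taking the $k$ extra steps first, it is dominated by $[Z_{t_j}^{(s'r_j)}]$, up to an event of probability $o(1)$.
\item Taking them last, it is whp at least $(m^k-o(1))[Z^{(sr_j)}_{t_j}]$ on the event $[Z^{(sr_j)}_{t_j}]\ge\ep L_j$, for any $\ep>0$.
\end{itemize}
Hence $m^kY_s\preceq Y_{s'}$. Combining this with \eqref{copies}, and choosing $s$ just below $M^ks'$, we get for large $k$
\[
\psi_{s'}(u)\ge\big(M^ks'/s_0-2\big)\,\psi_{s_0}(m^ku).
\]
As $k\to\infty$, the right-hand side tends to $us'\,\E Y_{s_0}/s_0\in[0,\infty]$. Therefore
\[
\psi_{s'}(u)\ge us'b,\qquad\text{where }b=\sup_{s_0}\E Y_{s_0}/s_0 .
\]
If $b=\infty$, then $Y_{s'}=\infty$ almost surely. Otherwise Jensen's inequality gives $\psi_{s'}(u)\le u\E Y_{s'}\le us'b$. Equality then holds, which forces $Y_{s'}=bs'$ almost surely.

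Let $b<\infty$ and write $U_j=Z^{(sr_j)}_{t_j}$. Taking $n_0$ extra steps first shows that $[Z^{(sr_j)}_{t_j+n_0}]\le(m^{n_0}bs+o(1))L_j$ whp. Now take them last and apply Lemma~\ref{lln}(2). On the event $\|U_j\|\ge\ep L_j$ we obtain, whp,
\[
(1-\ep)[U_j]+(c_0-\ep)g(U_j)\le(bs+o(1))L_j .
\]
Since $[U_j]/L_j\to bs$ and $\ep$ is arbitrary, $g(U_j)/L_j\to0$ in probability.
\end{proof}

\begin{lemma}\label{scale}
Let $\gamma=2/(1+m)$. There is a positive sequence $(a_n)_{n\ge0}$ with $\gamma\le a_{n+1}/a_n\le2M$ and $a_{n+1}/a_n\to M$ such that, for all $s,\ep>0$,
\[
\lim_{n\to\infty}\ \sup_{N\ge n}\ \P\Big(\big\|Z^{(sa_N)}_{N-n}/a_n-sv\big\|>\ep\Big)=0 .
\]
\end{lemma}

\begin{proof}
Let $\mu_t(r)$ be the smallest median of $[Z_t^{(r)}]$. We claim that whenever $\mu_{t_j}(r_j)\to\infty$,
\begin{equation}\label{median}
Z_{t_j}^{(r_j)}/\mu_{t_j}(r_j)\to v\ \text{ in probability},\qquad \mu_{t_j+1}(r_j)/\mu_{t_j}(r_j)\to m .
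\end{equation}
Indeed, $r_j\to\infty$ by \eqref{mean}. In Lemma~\ref{key} with $L_j=\mu_{t_j}(r_j)$, the only possible value of $b$ is $1$, which proves the first statement. The second then follows from Lemma~\ref{lln}(1).

We can therefore fix $L$ such that $\mu_t(r)\ge L$ implies $m/2\le\mu_{t+1}(r)/\mu_t(r)\le1/\gamma$. Let $t(r)$ be the first $t$ with $\mu_t(r)<L$. Then $t(r)\to\infty$ as $r\to\infty$. For fixed $n$ and large $r$, the number $\mu_{t(r)-n}(r)$ lies in $[mL/2,(2M)^nL]$, so it takes finitely many values. Along a diagonal sequence of $r$'s it is eventually equal to a constant $a_n$, for every $n$. The statements on $a_{n+1}/a_n$ follow from the choice of $L$ and from \eqref{median}.

Let $N_j\ge k_j\to\infty$. Apply Lemma~\ref{key} with $r_j=a_{N_j}$, $L_j=a_{k_j}$ and $t_j=N_j-k_j$. It remains to show that $b=1$. For each $j$ there is an $r$ such that the medians of $[Z^{(r)}]$ at the times $t(r)-N_j$ and $t(r)-k_j$ are $a_{N_j}$ and $a_{k_j}$. By \eqref{median}, $Z^{(r)}$ is whp equal to $a_{N_j}(v+o(1))$ at the first time and to $a_{k_j}(v+o(1))$ at the second. The Markov property and monotonicity give $b(1-\ep)\le1\le b(1+\ep)$ for every $\ep>0$.
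\end{proof}

\begin{lemma}\label{life}
Let $\tau(x)=\min\{N\ge0:\|x\|\le a_N\}$ for $x\in S$. Then \eqref{R} holds with $I=(\lambda_*,\infty)$.
\end{lemma}

\begin{proof}
Put $\tau(0)=-\infty$, and write $N=\tau(x)$. If $N\ge1$, then $\|x\|>a_{N-1}$, and Lemma~\ref{lln}(2) gives
\begin{equation}\label{spread}
\P\big([Z^x_{n_0}]<c_1a_N\big)\le Ce^{-ca_N}
\end{equation}
for some $c_1>0$. By this and Lemma~\ref{scale}, there are $c_2>0$ and $\delta_n\downarrow0$ such that, for $1\le n\le N$,
\begin{equation}\label{UL}
\P\big(\|Z^x_{N-n}\|>2a_n\big)\le\delta_n,\qquad\P\big([Z^x_{N-n+n_0}]<c_2a_n\big)\le\delta_n .
\end{equation}

\emph{Step 1: early extinction.} By Lemma~\ref{scale}, there is $n_1$ such that $\P(Z_t^{(a_{t+n_1})}\ne0)\ge1/2$ for all $t\ge0$. Let $n_1\le k<N$. Outside the event in \eqref{spread}, $Z_{n_0}^x$ contains $\fl{c_1\gamma^{k-n_1}}$ disjoint copies of $\fl{a_{N-k+n_1}v}$. On its own, each copy survives $N-k$ steps with probability at least $1/2$. By (A1),
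\[
\P(T^x\le N-k)\le Ce^{-ca_N}+2^{-\fl{c_1\gamma^{k-n_1}}}\le Ce^{-c\gamma^k}.
\]
This proves \eqref{R} for $\lambda\ge1$.

\emph{Step 2: late extinction.} By \eqref{UL} and \eqref{mean}, there is $k_1$ such that $\P(T^y\le\tau(y)+k_1)\ge1/2$ for all $y\in S$. For $k\ge k_1$, take $y=\fl{a_{N+k-k_1}v}$ and $q=\fl{a_{N+k-k_1}/a_N}$. Then $y\ge qx$, so (A1) gives
\[
1/2\le\P(T^y\le N+k)\le\P(T^x\le N+k)^q .
\]
Hence $\P(T^x>N+k)\le1/q$. As $a_{n+1}/a_n\to M$, this is at most $C_{\lambda'}(\lambda')^k$ for every $\lambda'>m$, uniformly in $x$. Thus \eqref{R} holds for all $\lambda>m$.

In the remaining two steps we assume (J) and fix $\rho<\lambda'<\lambda<1$.

\emph{Step 3: upward jumps.} Monotonicity gives $\P(T^y>jn)\ge\P(Z_n^y\ge y)^j$ for all $j$. Consequently
\begin{equation}\label{loop}
\P(Z_n^y\ge y)\le\rho^n,\qquad y\in S,\ n\ge1 .
\end{equation}
Fix $i$ with $c_2\gamma^i\ge1$. Let $\ell$ be large, $y=\fl{a_\ell v}$ and $j\ge i$. By \eqref{UL}, a chain started from a state with $\tau=\ell+j$ is at least $y$ after $j-i+n_0$ steps, with probability at least $1/2$. So \eqref{loop} yields
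\[
\P(\tau(Z_1^y)=\ell+j)\le2\rho^{\,j-i+n_0+1}.
\]
On the other hand, (J) gives $\P(\tau(Z_1^y)\ge\ell+j)\le Ca_\ell^{-\delta}$ once $j$ exceeds a constant. Taking a weighted geometric mean of the two bounds, we find $j_0$ and $\delta'>0$ such that
\begin{equation}\label{jump}
\P\big(\tau(Z_1^{(a_\ell)})\ge\ell+j\big)\le Ca_\ell^{-\delta'}(\lambda')^j,\qquad j\ge j_0,\ \ell\text{ large}.
\end{equation}

\emph{Step 4: delays.} Fix $K$ with $c_2\gamma^K>2$. Let $L$ be large, $N>L$ and $t=N-L$. Define the delay $\Delta_n=n+\tau(Z^x_n)-N$, and let $\sigma$ be the first $n$ with $\Delta_n>K$.

On $\{\sigma\le t\}$, apply the second bound in \eqref{UL} to the chain started from $Z^x_\sigma$, with $n=L+\Delta_\sigma$. With conditional probability at least $1/2$, we get $[Z^x_{t+n_0}]\ge c_2a_{L+K}>2a_{L-n_0}$. The first bound in \eqref{UL} therefore gives
\[
\P(\sigma\le t)\le2\delta_{L-n_0}.
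\]
On $\{\sigma>n\}$ we have $Z^x_n\le a_\ell v$ with $\ell=N-n+K$. Summing over the value $n+1$ of $\sigma$, and using monotonicity and \eqref{jump}, we obtain
\[
\P(\sigma\le t,\ \Delta_\sigma\ge K+1+j)\le C(\lambda')^j\sum_{\ell>L}a_\ell^{-\delta'},\qquad j\ge j_0 .
\]
By the last two displays, we can fix $L$ so that $\E[\lambda^{-\Delta_\sigma};\sigma\le t]\le1/2$ for all $x$ with $\tau(x)>L$.

Let $B=\max\{\E\lambda^{-T^y}:\tau(y)\le L+K\}$. It is finite because $\lambda>\rho$. For $R\in\N$, let $B_R=\sup_x\E\lambda^{\tau(x)-T^x\wedge R}$, which is at most $\lambda^{-R}$. Use the Markov property at time $\sigma$ on $\{\sigma\le t\}$, and at time $t$ on $\{\sigma>t\}$, where $\tau(Z^x_t)\le L+K$. This gives
\[
\E\lambda^{\tau(x)-T^x\wedge R}\le B_R/2+B,
\]
a bound which also holds when $\tau(x)\le L$. Hence $B_R\le2B$, and we let $R\to\infty$.
\end{proof}

We turn to general chains. We use two standard facts on entrance laws \cite{Dy1}. First, every entrance law is a mixture of extremal ones. Second, under $\eta\in\cE$ the tail $\sigma$-field at $-\infty$ is trivial, so that by reverse martingale convergence
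\begin{equation}\label{back}
\bar P^{N+n}(X_{-N},\cdot)\to\eta_n\quad\text{almost surely as }N\to\infty,\text{ for all }n .
\end{equation}
A \emph{history} will mean a process $X$ that is born at some time in $\Z\cup\{-\infty\}$, possibly random, and then evolves according to $\bar P$. Its extinction time is denoted by $T\in\Z$. A family of histories is \emph{controlled} if $\E\lambda^{-T}$ is bounded over the family for each $\lambda\in I$. Condition \eqref{R} says that the histories born at time $-\tau(x)$ in state $x$ form a controlled family.

\begin{lemma}\label{compact}
Assume \eqref{R}.
\begin{enumerate}
\item For every history, every $n\in\Z$ and every $\lambda\in I$,
\begin{equation}\label{basic}
\sum_{y\in S}\P(X_n=y)\lambda^{-\tau(y)}\le C_\lambda\lambda^n\,\E\lambda^{-T}.
\end{equation}
\item There are $K\in\N$ and a finite set $F\subset S$ such that, for all $x$ and with $n(x)=(\tau(x)-K-1)^+$,
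\[
\P(|T^x-\tau(x)|\le K)\ge3/4,\qquad\P(Z^x_{n(x)}\in F)\ge1/2 .
\]
\item Let $(X^j)$ be a controlled sequence whose birth times tend to $-\infty$ in probability. Along a subsequence its marginals converge to an entrance law $\eta$, and $\sum_n\lambda^{-n}\P(X^j_n=y)\to\nu_\lambda^\eta(y)<\infty$ for all $y\in S$ and $\lambda\in I$.
\item The family $\cE_0$ is controlled, and $\inf_{\eta\in\cE_0}\nu_\lambda^\eta(F)>0$ for $\lambda\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I$ contains points on both sides of $1$, the variables $T^x-\tau(x)$ are tight. This provides $K$, and shows that $\E\lambda^{-T^y}\ge c_\lambda\lambda^{-\tau(y)}$. The Markov property at time $n$ then gives \eqref{basic}.

For $\lambda<1$, \eqref{basic} implies that the $n$-th marginals of a controlled family are tight, because $\tau$ has finite level sets. Take $n=-K-1$ and $F=\{\tau\le L\}$ with $L\ge K$ large. This proves part~2.

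Tightness also gives subsequential limits in part~3, and they satisfy $\eta_n\bar P=\eta_{n+1}$. For $\lambda>1$ we have $\P(X_n^j=0)\le C\lambda^n$, so the limit is an entrance law. The sums converge by dominated convergence, using \eqref{basic} for two elements of $I$ on either side of $\lambda$.

Let $\eta\in\cE_0$. By \eqref{back}, there are states $x_N$ such that the histories born at time $-N$ in $x_N$ converge to $\eta$. For large $N$, the events $\{T^{x_N}\le N\}$ and $\{T^{x_N}\ge N\}$ both have probability above $1/4$. So $|\tau(x_N)-N|\le K$. Fatou's lemma now bounds $\E\lambda^{-T}$ uniformly in $\eta$, and part~2 gives $\eta_n(F)\ge1/2$ for some $n$ with $|n|\le2K+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Fix $\lambda\in I$. By Lemma~\ref{compact}, $\nu_\lambda^\eta(y)$ is bounded in $\eta\in\cE_0$ for each $y$. Moreover $\nu^\eta_\lambda P=\nu_\lambda^{\theta\eta}=\lambda\nu^\eta_\lambda$. So each integral in the statement is $\lambda$-invariant.

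\emph{Existence of $\Lambda_0$.} Let $\nu\ne0$ be $\lambda$-invariant. Put $Q=P/\lambda$ and $G=\sum_{n\ge0}Q^n$. Lemma~\ref{compact}(1) and (2) give
\begin{equation}\label{green}
G(x,y)\le C_y\lambda^{-\tau(x)},\qquad G(x,F)\ge c\lambda^{-\tau(x)} .
\end{equation}
We can thus choose a measure $\kappa$ of full support with $\kappa G$ finite at every point. The measures $\nu_j=\min(\nu,j\kappa G)$ increase to $\nu$, and they satisfy $\nu_jQ\le\nu_j$ and $\nu_jQ^n\to0$ as $n\to\infty$. Hence $\nu_j=\mu_jG$ with $\mu_j=\nu_j-\nu_jQ\ge0$. By monotone convergence, $\mu_j\to\nu-\nu Q=0$ pointwise.

By \eqref{green}, the numbers $b_j=\sum_x\mu_j(x)\lambda^{-\tau(x)}$ are bounded and bounded away from $0$. Let $X^j$ be born at time $-\tau(x)$ in state $x$ with probability $\mu_j(x)\lambda^{-\tau(x)}/b_j$. This sequence is controlled, its birth times tend to $-\infty$, and
\[
\nu_j(y)=b_j\sum_n\lambda^{-n}\P(X_n^j=y).
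\]
By Lemma~\ref{compact}(3), $\nu$ is a multiple of $\nu^{\tilde\eta}_\lambda$ for some entrance law $\tilde\eta$. Decompose $\tilde\eta$ into extremal laws and shift each of them into $\cE_0$, using $\nu_\lambda^{\theta\eta}=\lambda\nu_\lambda^\eta$. This gives the representation. The measure $\Lambda_0$ is finite by Lemma~\ref{compact}(4).

\emph{Uniqueness.} Let $\P^\eta$ be the law of the history with marginals $\eta$. Given a representation of $\nu$, define a measure on paths by
\[
\mathbf Q=\int_{\cE_0}\sum_{k\in\Z}\lambda^{-k}\,\P^{\theta^k\eta}\,\Lambda_0(d\eta).
\]
It is Markov with transition matrix $\bar P$, and $\mathbf Q(X_n=y)=\lambda^n\nu(y)$ for $y\in S$. Almost every path lies in $S$ in the remote past, so $\nu$ determines $\mathbf Q$. By \eqref{back}, there is a measurable function $\Psi$ of the path such that $\Psi=\eta$ holds $\P^\eta$-almost surely, for every $\eta\in\cE$. Hence $\Lambda_0(A)=\mathbf Q(\Psi\in A)$ for Borel $A\subset\cE_0$.

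\emph{Topology.} It follows that the $\nu^\eta_\lambda$, $\eta\in\cE_0$, represent each extremal ray exactly once. Normalize them by their mass on $F$. Suppose that the ray of $\nu_\lambda^{\eta^j}$ converges to that of $\nu_\lambda^\eta$, with $\eta^j,\eta\in\cE_0$. By Lemma~\ref{compact}, every subsequence has a further subsequence along which $\eta^j$ tends to an entrance law $\tilde\eta$, with $\nu_{\lambda'}^{\eta^j}\to\nu_{\lambda'}^{\tilde\eta}$ for all $\lambda'\in I$. Then $\nu_\lambda^{\tilde\eta}$ is proportional to $\nu_\lambda^\eta$. By uniqueness, $\tilde\eta$ is a mixture of shifts of $\eta$. So $\nu_{\lambda'}^{\tilde\eta}$ is proportional to $\nu_{\lambda'}^\eta$. The correspondence is therefore continuous, and by symmetry so is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{life}, Theorem~\ref{general} and Lemma~\ref{compact} apply with $I=(\lambda_*,\infty)$.

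\emph{Part 1.} Let $\eta\in\cE$. Using \eqref{basic} with one value of $\lambda$ on each side of $1$, we see that $X_{-n}\ne0$ whp and that $\tau(X_{-n})-n$ is tight as $n\to\infty$. So $\|X_{-n}\|/a_n$ is tight in $(0,\infty)$. Lemma~\ref{lln}(3), applied at time $-n-k$, gives $g(X_{-n})/a_n\to0$ in probability.

Fix $\ep>0$. For large $N$, with probability at least $1-\ep$, we thus have $sa_Nv\le X_{-N}\le(s+\ep)a_Nv$ for some $s$ in a fixed finite subset of $(0,\infty)$. By Lemma~\ref{scale} and monotonicity, $X_{-n}/a_n$ is then close to $X_{-N}/a_N$ with probability close to one, uniformly in $N\ge n$, provided that $n$ is large. Hence $X_{-n}/a_n$ is Cauchy in probability. Its limit is a positive multiple of $v$ and is tail measurable, so it is a constant $\varphi(\eta)v$. The relation $\varphi(\theta\eta)=m\varphi(\eta)$ follows from $a_{n+1}/a_n\to M$.

We record a consequence:
\begin{itemize}
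\item[$(*)$] If $X_{-n}/a_n\to sv$ in probability under some entrance law, then almost all extremal components of that law have phase $s$.
\end{itemize}
For $s>0$, the histories born at time $-N$ in $\fl{sa_Nv}$ are controlled for large $N$. By Lemma~\ref{scale}, their limit points satisfy the hypothesis of $(*)$. So $\varphi$ is onto.

If $\varphi(\eta)<\varphi(\eta')$, then $X_{-N}\le X'_{-N}$ whp as $N\to\infty$. By monotonicity,
\begin{equation}\label{order}
\varphi(\eta)<\varphi(\eta')\quad\Longrightarrow\quad\eta_n\preceq\eta'_n\text{ for all }n .
\end{equation}
Fix $n$ and $y$. By \eqref{order}, the values of $\eta_n(\{z:z\ge y\})$ on distinct fibres of $\varphi$ span intervals with disjoint interiors. All but countably many of these intervals are single points. These numbers, for countably many pairs $(n,y)$, determine $\eta$. Hence $D$ is at most countable.

\emph{Part 2.} If $\eta,\eta'\in\cE_0$, then $\varphi(\eta)\le M\varphi(\eta')$. Otherwise \eqref{order}, applied to $\theta^{-1}\eta'$ and $\eta$, would give $\eta_0(0)\le\eta'_{-1}(0)<1/2$. So $\varphi$ is bounded and bounded away from $0$ on $\cE_0$. Finite measures $\Lambda_0$ on $\cE_0$ therefore correspond bijectively to measures $\Lambda$ as in the statement, $\Lambda$ being the $\theta$-invariant extension of $\varphi^\alpha\Lambda_0$. Under this correspondence, the representation of Theorem~\ref{general} becomes \eqref{rep}.

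For \eqref{tail}, note that for $\eta\in\cE_0$,
\[
\lambda^{-n}\sum_y\nu_\lambda^\eta(y)f(y/a_n)=\sum_{i\in\Z}\lambda^{-i}\,\E f(X_{i-n}/a_n),
\]
and that the $i$-th expectation tends to $f(m^i\varphi(\eta)v)$. If $f(y/a_n)\ne0$, then $\tau(y)-n$ is bounded. So by \eqref{basic} the $i$-th expectation is $O((\lambda')^i)$ for each $\lambda'\in I$, uniformly in $n$ and $\eta$. Dominated convergence gives \eqref{tail}.

\emph{Part 3.} The first statement is contained in Theorem~\ref{general}. Let $D=\emptyset$ and $s_j\to s>0$. The laws $\eta^{s_j}$ lie in finitely many shifts of $\cE_0$, so they are controlled. By \eqref{order}, any limit point lies stochastically between $\eta^{s'}$ and $\eta^{s''}$ whenever $s'<s<s''$. By $(*)$ it equals $\eta^s$. Lemma~\ref{compact}(3) now shows that $s\mapsto\nu_\lambda^{\eta^s}$ is continuous. It induces a continuous bijection from the circle $(0,\infty)/m^{\Z}$ onto the boundary, and this is a homeomorphism by compactness.
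\end{proof}

\begin{proof}[Proof of Theorem~\ref{qsd}]
Let $\nu\ne0$ be $\lambda$-invariant. If $\lambda<1$, Lemma~\ref{compact}(2) gives
\[
\frac{\nu(F)}{1-\lambda}=\sum_{n\ge0}\nu P^n(F)\ge\frac{\nu(S)}2,
\]
so $\nu$ is finite. If $\nu$ is finite, then $\sum_x\nu(x)\P(T^x>n)=\lambda^n\nu(S)$. This tends to $0$, so $\lambda<1$. The same identity shows that $\lambda\ge\rho$ when $P$ is irreducible, since the $\limsup$ defining $\rho$ then does not depend on $x$.

The identity also shows that a QSD with eigenvalue $\lambda$ satisfies $\nu(\tau>n+K)\le\frac43\lambda^n$. So QSD with eigenvalues decreasing to $\lambda_*>0$ form a tight sequence, and any limit point is a QSD with eigenvalue $\lambda_*$.

The last assertion follows from a standard Lyapunov argument. Choose $\beta'<\beta$ and $\lambda_1$ with $m^{\beta'}<\lambda_1<\rho$. By Lemma~\ref{lln}(1) and uniform integrability, $\E\|Z_1^x\|^{\beta'}\le\lambda_1\|x\|^{\beta'}$ outside a non-empty finite set $F'$. So the first time $H\ge1$ at which the chain is in $F'\cup\{0\}$ has tail $O(\lambda_1^n)$. For $0<z<1/\lambda_1$ and $x,y\in F'$, put
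\[
R_z(x,y)=\E[z^H;Z^x_H=y],\qquad h_z(x)=\E\sum_{n<H}z^n .
\]
Both are finite and continuous in $z$, and $\sum_nz^n\P(T^x>n)=\sum_kR_z^kh_z(x)$. This series converges for $z<1/\rho$ and diverges for $z>1/\rho$. Hence the Perron root of $R_z$ reaches $1$ exactly at $z=1/\rho$, which means that $P$ is $(1/\rho)$-recurrent. Such a matrix has exactly one $\rho$-invariant measure up to a factor \cite{VJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
Let $\eta,\eta'\in\cE$ have the same phase $s$. We show that $\eta=\eta'$.

\emph{Case 1.} Choose $u>0$ with $u\notin D$ and $s+u\notin D$. By the branching property, the convolutions $\eta*\eta^u$ and $\eta'*\eta^u$ are entrance laws. By $(*)$, both equal $\eta^{s+u}$. Dividing generating functions gives $\eta=\eta'$.

\emph{Case 2.} The covariance assumption implies that $w$ has positive coordinates. Chebyshev's inequality and the condition on $\xi$ give, for $r,t\ge1$,
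\[
\P\big(\|Z_1^{(r)}-mrv\|>t\sqrt r\big)\le C/t^2 .
\]
Start from $\fl{rM^kv}$. Apply this bound at the levels $i=k,\dots,1$, where the size is of order $rM^i$, with $t=AM^{i/4}$, and use monotonicity between steps. The relative errors are $O(Ar^{-1/2}M^{-i/4})$ and the failure probabilities are $O(A^{-2}M^{-i/2})$. Both are summable in $i$. Fixing $A$ large, we find $C_1$ and $r_1$ such that
\begin{equation}\label{root}
\P\big(\|Z_k^{(rM^k)}-rv\|\le C_1\sqrt r\big)\ge3/4,\qquad r\ge r_1,\ k\ge0 .
\end{equation}

Let $N\to\infty$ along a subsequence on which $sa_Nm^N\to b\in[0,\infty]$. We apply \eqref{root} between the times $-N$ and $-n$. If $b=0$, we find that $X_{-n}$ is bounded by a constant with probability at least $3/4$, for all $n$. If $b=\infty$, we find that $X_{-n}$ exceeds every constant with probability at least $3/4$. Both are impossible, so $0<b<\infty$. For large $n$ and $r=bM^n$, each of $X_{-n}$ and $X'_{-n}$ is then within $O(\sqrt r)$ of $rv$ with probability at least $1/2$.

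Take $X$ and $X'$ independent, and suppose that both events occur. Let $W$ and $W'$ be the two vectors of children. Then $(W'-W)/\sqrt r$ is asymptotically Gaussian, with bounded mean and a fixed invertible covariance matrix. So $W\le W'$ with probability bounded away from zero, and in that case $X_{-n+1}\le X'_{-n+1}$.

It follows that, with positive probability, $X_{-N}\le X'_{-N}$ for infinitely many $N$. By \eqref{back} and monotonicity, $\eta_n\preceq\eta_n'$ for all $n$. The roles of $\eta$ and $\eta'$ can be exchanged, so $\eta=\eta'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cont}]
Let $t\in(0,1)$. As in Lemma~\ref{lln}(1), $Z_t^{(r)}/r$ converges in probability to some vector $w_t$. It is non-zero, because $Z_1^{(r)}/r\to mv$ and (A2) holds at time $1-t$. Running the chain for time $k\in\N$ and then for time $t$ gives $Z^{(r)}_{k+t}/r\to m^kw_t$. Running it in the other order and using Lemma~\ref{lln}(3) gives $g(w_t)=0$. Thus $Z_t^{(r)}/r\to m_tv$ for all $t>0$, for some numbers $m_t>0$. The function $t\mapsto m_t$ is multiplicative and locally bounded, so $m_t=m^t$.

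The map $\eta\mapsto(\eta_n\bar P_t)_n$ is an affine bijection of the set of entrance laws, since composing it with the corresponding map for $1-t$ gives $\theta$. It therefore permutes $\cE$, and it multiplies phases by $m^t$. The countable set $D$ is then invariant under all dilations, so it is empty.

Finally, let $\nu$ be given by \eqref{rep2}. Then $\lambda^{-t}\nu P_t$ is given by \eqref{rep2} with $\Lambda$ replaced by its image under $s\mapsto m^ts$. By uniqueness, $\nu P_t=\lambda^t\nu$ for all $t$ if and only if $\Lambda$ is a multiple of $ds/s$.
\end{proof}

\section{Discussion}\label{disc}

\subsection{Stability of the minimal entrance boundary}

Picardello and Woess \cite{PW} call a Martin boundary stable if, roughly, it does not change with the eigenvalue. Stability has been proved for several classes of random walks by identifying the boundary at each eigenvalue (see \cite{DG} and its references), and it fails for some Markov chains \cite{IR}. Theorem~\ref{general} gives the version for minimal boundaries considered in \cite[Section~3.1]{Ma}, and no boundary has to be computed. When the lifetime has bounded exponential fluctuations, a single family of entrance laws serves all eigenvalues. The eigenvalue only weights the shifts of each law.

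Writing an excessive measure as a time integral of entrance laws is classical \cite{Dy2,FM}. What \eqref{R} adds is that \emph{every} $\lambda$-invariant measure has this form, with the same probability entrance laws for all $\lambda\in I$. The role of bounded fluctuations recalls the variance criterion for the tail $\sigma$-field of a one-dimensional diffusion \cite{Ro}.

\subsection{The branching case}\label{bgw}

Let $Z$ be a BGW process with one type and offspring generating function $f$. By $(*)$ we have $\eta^s*\eta^u=\eta^{s+u}$. So $\eta_0^s$ has generating function $\exp(cs(H(z)-1))$, for a constant $c>0$ and a probability generating function $H$ with $H(0)=0$. The identity $\eta_0^s\bar P=\eta_0^{ms}$ becomes $1-H(f(z))=m(1-H(z))$, which characterizes the Yaglom limit \cite{AN}. After rescaling $s$, formula \eqref{rep2} turns into
\[
\sum_{y\ge1}\nu(y)z^y=\int_0^\infty\big(e^{s(H(z)-1)}-e^{-s}\big)s^{-\alpha}\,\Lambda(ds).
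\]
This is the formula of \cite{Ma}, recovered with no moment assumption beyond a finite mean. Thus the branching property is responsible for the compound Poisson form of $\eta_0^s$, while the parametrization by a phase comes from superadditivity.

\subsection{History of the problem}

The circle was found for $\lambda=1$ by Kesten and Spitzer \cite{Sp}. Their result was extended to general offspring laws and to several types in \cite{AN,Ho,AR}. Maillard \cite{Ma} treated all $\lambda$. The rescaling in \eqref{tail} is modelled on his construction of $\Lambda$, and the sequence $(a_n)$ is a backward analogue of the Seneta--Heyde norming \cite{He}. Later classifications cover superprocesses \cite{LRSS}, branching Markov chains \cite{HY} and stable branching processes in a Brownian environment \cite{Li}. All of them use the branching property.

Without that property, the QSD of birth-and-death processes have long been known \cite{Ca,vD}, and Corollary~\ref{cont} extends their one-parameter family to superadditive chains with several types and unbounded jumps. For general chains there are existence criteria \cite{FKMP} and abstract Martin representations \cite{BJ}.

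Bisexual processes go back to Daley \cite{Da}, and superadditive mating was studied in \cite{DHT}. The concave operator $\cM$ and the primitivity condition come from Fritsch, Villemonais and Zalduendo \cite{FVZ1}. The closest earlier work is their paper \cite{FVZ2} on the subcritical case. It shows that there are infinitely many QSD and, under moment assumptions, that the conditioned process converges to distinguished ones. The second part of Theorem~\ref{qsd} is of that kind and is included for completeness. To our knowledge, the set of all QSD had not been determined for bisexual processes, even with one type and monogamous mating.

Three cases are not settled here. We do not treat $\rho<\lambda\le m$ when (J) fails. We do not prove uniqueness at $\lambda=\rho$ without the moment condition of Theorem~\ref{qsd}. And we do not consider mean operators that are not primitive.

\end{document}
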